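# Weak solutions and exponential relaxation for a viscous two-phase flow with adiabatic exponent γ > 9/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two compressible viscous fluids on the three-dimensional torus, one with degenerate and one with constant viscosity, coupled by drag. Wang and Shou constructed weak solutions for γ > 3/2 under an extra moment condition and proved convergence to equilibrium without a rate. We prove existence for γ > 9/8 without the moment condition, and we show that the convergence is exponential. The key is a negative Sobolev estimate for the momentum whose square is linear in the relative energy.

## 1. Introduction and results

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

$$
\begin{aligned}
&\partial_t n+\operatorname{div}(nv)=0,\\
&\partial_t(nv)+\operatorname{div}(nv\otimes v)+\nabla n=\eta\operatorname{div}(n\mathbb Dv)-\kappa n(v-u),\\
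&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(A\rho^\gamma)=\operatorname{div}\mathbb S(u)+\kappa n(v-u).
\end{aligned}\tag{1.1}
$$

Here $\mathbb Dv$ is the symmetric gradient and $\mathbb S(u)=\mu\nabla u+(\mu+\lambda)(\operatorname{div}u)I$. The constants $A,\eta,\kappa,\mu$ and $\nu=2\mu+\lambda$ are positive, so $\int\mathbb S(u):\nabla u\ge\min(\mu,\nu)\|\nabla u\|_2^2$. We write $\langle g\rangle=\int g$ for the integral over $\mathbb T^3$, and $Q_T=(0,T)\times\mathbb T^3$.

### Previous results

* **The system (1.1).** Wang and Shou [WS] proved global existence for $\gamma>3/2$, assuming (1.2) below and $n_0|v_0|^{2+\eta_0}\in L^1$ for some $\eta_0>0$. They proved convergence to equilibrium without a rate. To my knowledge this is the best large-data result for (1.1).
* **Existence for one fluid.** Lions [L] treated $\gamma\ge9/5$, and Feireisl, Novotný and Petzeltová [FNP] treated $\gamma>3/2$. In November 2026, Hong, Peng and Zhu [HPZ] reached $\gamma>4/3$ on $\mathbb T^3$, and Liu and Zhang [LZ] reached $\gamma>9/8$ on $\mathbb R^3$.
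* **Decay for one fluid.** Exponential decay of weak solutions in bounded domains was proved by Fang, Zi and Zhang [FZZ] for bounded densities, and by Peng and Shi [PS] in the range $\gamma>3/2$. For $\gamma<3/2$, the energy bound no longer lets the dissipation control the kinetic energy at a fixed time.

### Statements

Assume

$$
n_0,\rho_0\ge0,\qquad \sqrt{n_0}\in H^1,\qquad \rho_0\in L^\gamma,\qquad \sqrt{n_0}\,v_0,\ \sqrt{\rho_0}\,u_0\in L^2,\tag{1.2}
$$

with $n_c=\langle n_0\rangle>0$ and $\rho_c=\langle\rho_0\rangle>0$. Set

$$
u_c=\frac{\langle n_0v_0+\rho_0u_0\rangle}{n_c+\rho_c},\qquad h(n)=n\log\frac n{n_c}-n+n_c,
$$

$$
E=\int\Big(\tfrac12n|v-u_c|^2+\tfrac12\rho|u-u_c|^2+h(n)+\tfrac{A}{\gamma-1}\big(\rho^\gamma-\rho_c^\gamma-\gamma\rho_c^{\gamma-1}(\rho-\rho_c)\big)\Big).
$$

The masses and the total momentum are conserved, so $E$ differs from the physical energy by a constant.

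A **weak solution** has $n,\rho\ge 0$ and the following properties for every $T$.

1. $\sqrt n\in L^\infty_tH^1$, $\rho\in L^\infty_tL^\gamma$, $\sqrt n v,\sqrt\rho u\in L^\infty_tL^2$, and $u\in L^2_tH^1$.
2. There is $\mathsf T\in L^2(Q_T)$ with $\sqrt n\,\mathsf T_{ik}=\partial_k(nv_i)-2\sqrt n v_i\,\partial_k\sqrt n$. As usual, $n\mathbb Dv$ means $\sqrt n\,\mathsf T^{\rm sym}$.
3. The system holds in distributions, with initial values $(n_0,n_0v_0,\rho_0,\rho_0u_0)$.
4. The density $\rho$ is *renormalized*: for each eventually constant $b\in C^1[0,\infty)$,
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u,$$
with initial value $b(\rho_0)$.
5. For a.e. $t$,
$$E(t)+\int_0^t\!\!\int\big(\eta|\mathsf T^{\rm sym}|^2+\kappa n|v-u|^2+\mathbb S(u):\nabla u\big)\le E(0).$$

**Theorem 1.** *Let $\gamma>9/8$ and assume (1.2). Then (1.1) has a global weak solution for which $\mathcal E=E+\|\nabla\sqrt n\|_2^2$ satisfies*

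$$\mathcal E(t)\le C\,\mathcal E(0)\exp(-ct)\qquad\text{for a.e. }t>0.$$

*The constants $C,c>0$ depend only on the coefficients, $\gamma$, $n_c$, $\rho_c$ and an upper bound for $\mathcal E(0)$. In particular, $\sqrt n\to\sqrt{n_c}$ in $H^1$, $n\to n_c$ in $L^3$ and $\rho\to\rho_c$ in $L^\gamma$, all exponentially fast.*

**Theorem 2.** *Let $\gamma>9/8$, and delete $n,v$ from the system and the definitions. The resulting compressible Navier–Stokes system on $\mathbb T^3$ has a global weak solution satisfying*

$$E'+\int\mathbb S(u):\nabla u\le0\quad\text{in }\mathcal D'(0,\infty).$$

*Every such weak solution satisfies $E(t)\le CE(0)\exp(-ct)$ for a.e. $t$, with constants as in Theorem 1.*

Both theorems rest on the following estimate.

**Theorem 3.** *Let $\gamma>1$, $a,M>0$ and $0<e\le M$. Suppose that $\rho,\Pi\ge0$ and $m=\rho u$ satisfy*

$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}(\rho u\otimes u)+\nabla\Pi=F\quad\text{in }\mathcal D'(Q_1),$$

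$$\Pi\ge a\rho^\gamma-M,\qquad\int\rho\le M,\qquad \operatorname*{ess\,sup}_t\int(\rho|u|^2+\Pi)+\|F\|_{L^2_tH^{-1}}^2\le e^2.$$

*Then, for every $s>11/(8\gamma+2)$,*

$$\|m\|_{L^2(0,1;H^{-s})}\le C(\gamma,s,a,M)\,e.$$

One can take $s<1$ exactly when $\gamma>9/8$.

### What is new and what is borrowed

Theorem 1 improves [WS] in the range of $\gamma$, the class of data, and the rate and norm of convergence. Theorem 2 improves the periodic existence result of [HPZ]. Its decay statement appears to be the first for large-data weak solutions with unbounded density and $\gamma\le3/2$.

The threshold $9/8$ is due to Liu and Zhang, and I do not lower it. Also theirs is the strategy of deriving a fractional momentum bound from a projected determinant inequality and deducing compactness from it. They obtain the bound on $\mathbb R^3$ for $s>\max\{11/12,\ 11/(8\gamma+2)\}$. Theorem 3 has no restriction $s>11/12$, allows general forces, and is **linear in $e$ as $e\to0$**. This linearity is what gives exponential decay.

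We also use Serre's Monge–Ampère test functions [S], velocity averaging [GLPS], the Lions–Feireisl effective flux method, the Bresch–Desjardins entropy [BD], and velocity renormalization [LV].

## 2. Proof of Theorem 3

Let $\omega_r$, $0<r\le1/4$, be a standard even nonnegative mollifier. A subscript $r$ denotes spatial convolution with $\omega_r$. Put $\ell_r=\log(1/r)$.

**Lemma 4.** *Let $\mathsf B$ be a smooth, symmetric, positive semidefinite matrix field on $\mathbb T^3$ with $\operatorname{div}\mathsf B=f_1+\omega_r*f_2$. Then*

$$\|(\det\mathsf B)^{1/3}\|_{3/2}\le C\Big(\int\operatorname{tr}\mathsf B+\|f_1\|_1+\ell_r^{1/2}\|f_2\|_{H^{-1/2}}\Big).$$

*Proof.* Let $\zeta>0$ be smooth with $\int\zeta^3=1$. By the periodic Monge–Ampère theorem [Li], there is a smooth periodic $\psi$ with $I+\nabla^2\psi>0$ and $\det(I+\nabla^2\psi)=\zeta^3$. The arithmetic–geometric mean inequality gives

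$$3\int\zeta(\det\mathsf B)^{1/3}\le\int\mathsf B:(I+\nabla^2\psi)=\int\operatorname{tr}\mathsf B-\int f_1\cdot\nabla\psi-\langle f_2,\omega_r*\nabla\psi\rangle.$$

Periodicity and $\nabla^2\psi\ge-I$ imply $\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_1\le C$. Hence $\|\nabla\psi(\cdot+y)-\nabla\psi\|_2^2\le C|y|$, and so

$$\sum_{2^l\le|k|<2^{l+1}}|k|\,|\widehat{\nabla\psi}(k)|^2\le C\qquad(l\ge0).$$

Therefore $\|\omega_r*\nabla\psi\|_{H^{1/2}}^2\le C\ell_r$. Take the supremum over $\zeta$. ∎

**Step 1: projection along slow rays.** Put $W=e^{2/3}$, and let $\mathbb E$ denote the average over $w\in\mathbb R^3$ with $|w|\le W$. Define

$$X_w\varphi(x)=\int_0^1\varphi(t,x+tw)\,dt.$$

The $k$-th Fourier coefficient of $X_wF$ is $\int_0^1\widehat F(t,k)\exp(2\pi i t\,k\cdot w)\,dt$. For $k\ne0$, the variable $k\cdot w$ has probability density at most $C/(W|k|)$. Plancherel's theorem in $t$, and Cauchy–Schwarz for $k=0$, give

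$$\mathbb E\|X_wF\|_{H^{-1/2}}^2\le CW^{-1}\|F\|_{L^2_tH^{-1}}^2\le CW^2.\tag{2.1}$$

Set $m^w=m-\rho w$ and $\mathsf M^w=\rho(u-w)\otimes(u-w)+\Pi I$. The two equations imply

$$(\partial_t+w\cdot\nabla)m^w+\operatorname{div}\mathsf M^w=F.$$

The mollified density and momentum are absolutely continuous in time. Thus $\mathsf B_w=X_w\mathsf M^w_r$ satisfies

$$\operatorname{div}\mathsf B_w=m_r^w(0,x)-m_r^w(1,x+w)+\omega_r*X_wF.$$

Since $\|m\|_1\le Ce$ and $e\le M$, we have $\|m^w\|_1+\int\operatorname{tr}\mathsf M^w\le CW$. Lemma 4 and (2.1) yield

$$\Big(\mathbb E\int(\det\mathsf B_w)^{1/2}\Big)^{2/3}\le CW\ell_r^{1/2}.\tag{2.2}$$

**Step 2: a lower bound for the determinant.** Put $g=|m_r|/e$ and $Y=\int_{Q_1}g^2<\infty$. By Cauchy–Schwarz,

$$g^2\le e^{-2}\rho_r(\rho|u|^2)_r\le Cr^{-3}\rho_r.\tag{2.3}$$

By Jensen's inequality there is $K_0=K_0(\gamma,a,M)\ge1$ such that $\Pi_r\ge\frac a2\rho_r^\gamma$ wherever $\rho_r\ge K_0$. For $K\ge K_0$ let

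$$\Omega_w=\{(t,x):\rho_r\ge K,\ m_r\cdot w\le0\}.$$

On this set $|m_r^w|\ge|m_r|$. Cauchy–Schwarz also gives $\mathsf M_r^w\ge\rho_r^{-1}m_r^w\otimes m_r^w+\Pi_rI$. Using (2.3), we obtain on $\Omega_w$

$$\det\mathsf M_r^w\ge\frac{\Pi_r^2|m_r|^2}{\rho_r}\ge c\,e^2g^2\rho_r^{2\gamma-1}\ge c\,W^3r^{3/2}K^{2\gamma-3/2}g^3.$$

The function $\det^{1/3}$ is concave on positive semidefinite matrices, so $X_w\big((\det\mathsf M_r^w)^{1/3}\big)\le(\det\mathsf B_w)^{1/3}$. By (2.2), the function $Z_w=X_w(g1_{\Omega_w})$ satisfies

$$\Big(\mathbb E\int Z_w^{3/2}\Big)^{2/3}\le Cr^{-1/2}K^{-(4\gamma-3)/6}\ell_r^{1/2}.\tag{2.4}$$

The choice $W=e^{2/3}$ has made all powers of $e$ cancel.

**Step 3: persistence along rays.** The momentum equation gives

$$|(\partial_t+w\cdot\nabla)m_r|\le Cer^{-4}+Cr^{-5/2}\|F(t)\|_{H^{-1}}.$$

Along a ray $t\mapsto(t,x+tw)$, the change of $g$ in a time $\tau$ is therefore at most

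$$Cr^{-4}\tau+Cr^{-5/2}\tau^{1/2}\le C_1(r^{-4}\tau+r^{-1}).$$

Let $g_w^*(x)=\max_{0\le t\le1}g(t,x+tw)$, which is at most $Cr^{-3}$. If $g_w^*\ge4C_1r^{-1}$, then $g\ge g_w^*/2$ along the ray for a time at least $cr^4g_w^*$. In all cases,

$$(g_w^*)^3\le C\big(r^{-4}X_w(g^2)+r^{-3}\big),\qquad\text{so}\qquad\int(g_w^*)^3\le Cr^{-4}(Y+1).\tag{2.5}$$

**Step 4: conclusion.** By the first inequality in (2.3), the set $\{\rho_r<K\}$ contributes at most $K$ to $Y$. Every point with $\rho_r\ge K$ belongs to $\Omega_w$ for at least half of the vectors $w$. Hölder's inequality, (2.4) and (2.5) give

$$Y\le K+2\,\mathbb E\int g_w^*Z_w\le K+C(Y+1)^{1/3}r^{-11/6}K^{-(4\gamma-3)/6}\ell_r^{1/2}.$$

By Young's inequality,

$$Y\le C\big(K+r^{-11/4}K^{-(4\gamma-3)/4}\ell_r^{3/4}\big).$$

Choosing $K=K_0r^{-11/(4\gamma+1)}$, we get

$$\|m_r\|_{L^2(Q_1)}^2\le Ce^2r^{-11/(4\gamma+1)}\ell_r^{3/4}.$$

Finally, $\|m\|_{H^{-s}}^2\le C\sum_{l\ge2}2^{-2ls}\|m_{2^{-l}}\|_2^2$. After integration in time, the sum is at most $Ce^2$ when $2s>11/(4\gamma+1)$. ∎

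## 3. The phase with constant viscosity

From now on $\gamma>9/8$. Fix exponents with

$$\frac{11}{8\gamma+2}<s_0<s<1,\qquad s+\frac3p<1,\qquad\frac1q=\frac12+\frac1p,\qquad p<\infty.$$

For $0\le\delta\le1$ and $\Gamma=\gamma+12$ put

$$P_\delta(z)=Az^\gamma+\delta z^\Gamma,\qquad H_\delta(z)=\frac{Az^\gamma}{\gamma-1}+\frac{\delta z^\Gamma}{\Gamma-1},$$

and $H_\delta(z|y)=H_\delta(z)-H_\delta(y)-H_\delta'(y)(z-y)$. Uniformly in $\delta$ and in $y\in[\rho_c/2,\rho_c]$,

$$H_\delta(z|y)\simeq(z-y)^2\quad(z\le2\rho_c),\qquad H_\delta(z|y)\simeq P_\delta(z)\quad(z\ge2\rho_c).\tag{3.1}$$

A **$\delta$-flow with force $f$** is a pair $(\rho,u)$, with $u\in L^2_tH^1$ and $\langle\rho\rangle=\rho_c$, that solves the continuity equation in the distributional and renormalized senses and satisfies

$$\partial_tm+\operatorname{div}(m\otimes u)+\nabla P=\operatorname{div}\mathbb S(u)+f,\tag{3.2}$$

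where $m=\rho u$ and $P=P_\delta(\rho)$. Its energy is $E^\rho=\int\big(\frac12\rho|u|^2+H_\delta(\rho|\rho_c)\big)$.

In this section, $J$ is an interval of integer length $T\ge1$ on which

$$\operatorname*{ess\,sup}_JE^\rho+\int_J\big(\|\nabla u\|_2^2+\|f\|_{3/2}^2\big)\le\Lambda\le M.\tag{3.3}$$

Constants may depend on $M$, but not on $\delta$ or $\Lambda$. The set $\{\rho\ge\rho_c/2\}$ has measure bounded below, so Poincaré's inequality gives

$$\|u\|_{H^1}\le C(\|\nabla u\|_2+\|\sqrt\rho u\|_2).\tag{3.4}$$

Apply Theorem 3 on unit subintervals, with

$$\Pi=\big(P_\delta(\rho)-P_\delta(2\rho_c)\big)_+,\qquad F=\operatorname{div}\mathbb S(u)+f-\nabla\big(P_\delta(\min\{\rho,2\rho_c\})-P_\delta(\rho_c)\big).$$

By (3.1), its hypotheses hold with $e^2=C\Lambda$. Thus, with $C$ independent of $T$,

$$\int_J\|m\|_{H^{-s_0}}^2\le CT\Lambda.\tag{3.5}$$

We will use the following fact without comment. If $\xi\in L^1\cap H^{-1}$, $\varphi\in H^1$ and $\xi\varphi\in L^1$, then $\langle\xi,\varphi\rangle=\int\xi\varphi$. This follows by truncating and mollifying $\varphi$.

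### The flux identity

Let $\mathcal Rb=\nabla\Delta^{-1}(b-\langle b\rangle)$ and, summing over repeated indices,

$$\mathcal C(u,b)=u_k\partial_k\mathcal Rb-\partial_k\mathcal R(u_kb).$$

**Lemma 5.** *We have*

$$\|\mathcal C(u,b)\|_{H^s}\le C\|\nabla u\|_2\|b\|_p,\qquad\|\mathcal Rg\|_{H^s}\le C\|g\|_q,\qquad\|\mathcal Rb\|_\infty\le C\|b\|_p.\tag{3.6}$$

*Suppose (3.2) holds with $m\in L^\infty_tL^1\cap L^2_tH^{-s}$, $u\in L^2_tH^1$, $f\in L^2_tL^{3/2}$ and $|m||u|,P\in L^1_{t,x}$. Let $b\in L^\infty_{t,x}$ satisfy $\partial_tb+\operatorname{div}(bu)=g\in L^2_{t,x}$. Then, for $\chi\in C_c^\infty(J)$,*

$$
\begin{aligned}
\int_J\chi\int(P-\nu\operatorname{div}u)(b-\langle b\rangle)
={}&-\int_J\chi'\langle m,\mathcal Rb\rangle\\
&-\int_J\chi\big(\langle m,\mathcal C(u,b)+\mathcal Rg\rangle+\langle f,\mathcal Rb\rangle\big).
\end{aligned}\tag{3.7}
$$

*Proof.* The last two bounds in (3.6) are Sobolev embeddings. For the first, split $\partial_k\mathcal R$ into Littlewood–Paley pieces. Their kernels are $K_l(y)=2^{3l}K(2^ly)$, $l\ge0$, with $K$ a Schwartz function. The corresponding pieces of the commutator have the form

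$$\mathcal C_l(x)=\int_{\mathbb R^3}K_l(x-y)\big(u(x)-u(y)\big)b(y)\,dy.$$

Since $\|u(\cdot+y)-u\|_2\le|y|\|\nabla u\|_2$, we get

$$2^l\|\mathcal C_l\|_q+\|\nabla\mathcal C_l\|_q\le C\|\nabla u\|_2\|b\|_p.$$

Interpolation and Sobolev embedding give $\|\mathcal C_l\|_{H^s}\le C2^{-l(1-s-3/p)}\|\nabla u\|_2\|b\|_p$, which is summable.

Let $S_N$ be the $N$-th Littlewood–Paley partial sum, and test (3.2) with $\chi\mathcal RS_Nb$. We have

$$(\partial_t+u\cdot\nabla)\mathcal RS_Nb=\sum_{l\le N}\mathcal C_l+\mathcal RS_Ng,$$

and this converges in $L^2_tH^s$. Also $\operatorname{div}\mathcal RS_Nb\to b-\langle b\rangle$ boundedly and almost everywhere. Letting $N\to\infty$ gives (3.7). ∎

Fix a smooth concave $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Put $T_k(z)=kT_1(z/k)$.

### The estimate behind the decay

**Proposition 6.** *Under (3.3), with $C$ independent of $T$,*

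$$\int_J\int H_\delta(\rho|\rho_c)+\int_J\Big|\int m\cdot(u-\langle u\rangle)\Big|\le C\sqrt T\,\Lambda.$$

*Proof.* The second term is at most $C\|m\|_{L^2_tH^{-1}}\|\nabla u\|_{L^2_{t,x}}$, so (3.5) bounds it.

For the first, take $b=T_k(\rho)$. Since $\|\rho-T_k(\rho)\|_1\le Ck^{1-\gamma}$, we can fix $k=k(M)\ge2\rho_c$ such that $y(t)=\langle b\rangle\in[\rho_c/2,\rho_c]$. By (3.1),

$$\int P(b-y)=\int\big(P_\delta(\rho)-P_\delta(y)\big)\big(T_k(\rho)-y\big)\ge c\int H_\delta(\rho|y)\ge c\int H_\delta(\rho|\rho_c).$$

The last step uses $\int H_\delta(\rho|y)=\int H_\delta(\rho|\rho_c)+H_\delta(\rho_c|y)$.

Again by (3.1), $\|b-y\|_2^2\le\|b-\rho_c\|_2^2\le C\Lambda$. Hence $\|\mathcal Rb\|_{H^1}^2\le C\Lambda$, and

$$\int\rho|\mathcal Rb|^2\le2\rho_c\|\mathcal Rb\|_2^2+\|\mathcal Rb\|_\infty^2\int_{\{\rho>2\rho_c\}}\rho\le C\Lambda.$$

It follows that $|\langle m,\mathcal Rb\rangle|\le C\Lambda$. For $g=(T_k(\rho)-\rho T_k'(\rho))\operatorname{div}u$, (3.6) gives $\|\mathcal C(u,b)+\mathcal Rg\|_{H^s}\le C\|\nabla u\|_2$.

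In (3.7) let $\chi\uparrow1_J$ with $\|\chi'\|_1\le2$. We obtain

$$\int_J\int H_\delta(\rho|\rho_c)\le C\Lambda+C\int_J\big(\|m\|_{H^{-s}}+\sqrt\Lambda\big)\big(\|\nabla u\|_2+\|f\|_{3/2}\big)\le C\sqrt T\Lambda.\qquad∎$$

### Compactness

The next argument follows [FNP] and [LZ, §2]. We include it because we need the periodic case with a force.

**Proposition 7.** *Let $(\rho_j,u_j)$ be $\delta_j$-flows satisfying (3.3) on $(0,T)$, with $\delta_j\to0$ and $f_j\rightharpoonup f$ in $L^2_tL^{3/2}$. Suppose the initial densities converge in $L^\gamma$ and the initial momenta converge in $L^1$. Then, along a subsequence,*

$$\rho_j\to\rho\ \text{in }L^\gamma(Q_T),\qquad \delta_j\rho_j^\Gamma\to0\ \text{in }L^1(Q_T),$$

$$u_j\rightharpoonup u\ \text{in }L^2_tH^1,\qquad \rho_ju_j\otimes u_j\to\rho u\otimes u\ \text{in }\mathcal D'.$$

*The limit is a $0$-flow with force $f$ and the limiting initial data.*

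*Proof.* Bars denote weak limits, and constants may depend on $T$.

*Convection.* By (3.4), $u_j\rightharpoonup u$ in $L^2_tH^1$ along a subsequence. Let $\rho$ be the weak limit of $\rho_j$. The sequence $m_j$ is bounded in $L^\infty_tL^{2\gamma/(\gamma+1)}$, and $\partial_tm_j$ is bounded in $L^2_tH^{-3}$. By (3.5) and the Aubin–Lions lemma, $m_j\to m$ in $L^2_tH^{-s}$.

The renormalized equation gives $T_k(\rho_j)\to\overline{T_k}$ in $C([0,T];L^p_{\rm weak})$, hence in $C_tH^{-1}$. Thus $T_k(\rho_j)u_j\rightharpoonup\overline{T_k}u$. Moreover,

$$\|\rho_j-T_k(\rho_j)\|_{L^1}\le Ck^{1-\gamma},\qquad\|m_j-T_k(\rho_j)u_j\|_{L^1}\le Ck^{(1-\gamma)/2}.$$

Letting $j\to\infty$ and then $k\to\infty$ shows that $m=\rho u$. By lower semicontinuity, $\rho|u|^2\in L^\infty_tL^1$. The $H^{-1}$–$H^1$ pairing now gives $m_j\otimes u_j\to m\otimes u$ in $\mathcal D'$.

*Pressure.* Use (3.7) with $b=(1+T_k(\rho_j))^{1/p}$. Then $b$ is bounded in $L^\infty_tL^p$ and $g$ is bounded in $L^2_tL^q$, uniformly in $j$ and $k$. Let $\chi\uparrow1$ and $k\to\infty$. By (3.5) and (3.6),

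$$\int_{Q_T}P_{\delta_j}(\rho_j)(1+\rho_j)^{1/p}\le C.$$

Thus $\rho_j^\gamma$ is equi-integrable and $\delta_j\rho_j^\Gamma\to0$ in $L^1$. The limit satisfies (3.2) with $P=A\overline{\rho^\gamma}$.

*Effective flux.* Let $b_j=T_k(\rho_j)$. Its source $g_j$ has a weak $L^2$ limit $\bar g_k$, and

$$\partial_t\overline{T_k}+\operatorname{div}(\overline{T_k}u)=\bar g_k.\tag{3.8}$$

We have $\mathcal Rb_j\to\mathcal R\overline{T_k}$ uniformly. Also $\mathcal C(u_j,b_j)\to\mathcal C(u,\overline{T_k})$ in $\mathcal D'$, hence weakly in $L^2_tH^s$ by (3.6). So the right side of (3.7) passes to the limit. Comparing with (3.7) for the limit fields gives, for $t\le T$,

$$A\int_{Q_t}\big(\overline{\rho^\gamma T_k}-\overline{\rho^\gamma}\,\overline{T_k}\big)=\nu\int_{Q_t}\big(\overline{T_k\operatorname{div}u}-\overline{T_k}\operatorname{div}u\big).\tag{3.9}$$

The left integrand is the weak limit of

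$$(\rho_j^\gamma-\rho^\gamma)\big(T_k(\rho_j)-T_k(\rho)\big)+(\overline{\rho^\gamma}-\rho^\gamma)\big(T_k(\rho)-\overline{T_k}\big).$$

The first product is at least $|T_k(\rho_j)-T_k(\rho)|^{\gamma+1}$. The second is nonnegative by convexity and concavity. The right side of (3.9) is at most $C\limsup_j\|T_k(\rho_j)-T_k(\rho)\|_{L^2}$. Therefore

$$\sup_k\limsup_j\|T_k(\rho_j)-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}<\infty.\tag{3.10}$$

*Renormalization.* By the DiPerna–Lions lemma [DL], we may renormalize (3.8) with a function $b$ that is constant on $[N,\infty)$. The resulting source satisfies

$$\|b'(\overline{T_k})\bar g_k\|_{L^1}\le C\limsup_j\big\|T_k(\rho_j)1_{\{\rho_j\ge k,\ \overline{T_k}\le N\}}\big\|_{L^2}.$$

The functions on the right are $O(k^{1-\gamma})$ in $L^1$. By (3.10), the upper limit of their $L^{\gamma+1}$ norms is bounded in $k$. Since $\gamma+1>2$, the source vanishes as $k\to\infty$. Hence $(\rho,u)$ is renormalized. The initial values are included by extending each solution to $t<0$ with its initial density and zero velocity.

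*Strong convergence.* Let $\Theta_k(z)=z\int_1^zT_k(y)y^{-2}\,dy$. This function is affine for large $z$, and $z\Theta_k'-\Theta_k=T_k$. Apply the renormalized equations to $\Theta_k$, smoothing it at $0$ first. Since both sides of (3.9) are nonnegative,

$$\int\big(\overline{\Theta_k}-\Theta_k(\rho)\big)(t)\le\int_{Q_t}\big(T_k(\rho)-\overline{T_k}\big)\operatorname{div}u.$$

The right side tends to $0$ as $k\to\infty$, by the same interpolation. Thus $\overline{\rho\log\rho}=\rho\log\rho$. Strict convexity gives $\rho_j\to\rho$ in measure, and equi-integrability gives convergence in $L^\gamma$. ∎

## 4. Approximate solutions of the two-phase system

By Galilean invariance we may assume $u_c=0$. Choose smooth data with positive densities of means $n_c,\rho_c$ such that

$$\sqrt{n_{0j}}\to\sqrt{n_0}\ \text{in }H^1,\qquad\rho_{0j}\to\rho_0\ \text{in }L^\gamma,$$

and $\sqrt{n_{0j}}v_{0j}\to\sqrt{n_0}v_0$, $\sqrt{\rho_{0j}}u_{0j}\to\sqrt{\rho_0}u_0$ in $L^2$. Then choose $\varepsilon=\varepsilon_j\to0$ so that $2\varepsilon\le n_{0j}\le1/\varepsilon$ and $\varepsilon\int\rho_{0j}^\Gamma\to0$. We omit $j$ in this section.

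As in [LX, WS], we add a source to the equation for $n$. Our source acts as a two-sided barrier. Let $\beta$ be a smooth function on $(\varepsilon,2/\varepsilon)$ such that

* $\beta=0$ on $[2\varepsilon,1/\varepsilon]$;
* $\beta\to-\infty$ at $\varepsilon$ and $\beta\to+\infty$ at $2/\varepsilon$;
* both $\beta(n)$ and $\beta(n)/\sqrt n$ are nondecreasing.

Define $B$ by $B'(n)=\beta(n)/\sqrt n$ and $B(n_c)=0$. Then $B$ is convex and $0\le B\le\sqrt n|\beta|$.

We look for an $\varepsilon$-flow $(\rho,u)$ with force $f=\kappa n(v-u)$, coupled to

$$
\begin{aligned}
&\partial_tn+\operatorname{div}(nv)=G:=\varepsilon\Delta n-\sqrt n\,\beta(n),\\
&\partial_t(nv)+\operatorname{div}(nv\otimes v)+\nabla n=\eta\operatorname{div}(n\mathbb Dv)-f+\tfrac12Gv-\varepsilon n|v|^2v.
\end{aligned}\tag{4.1}
$$

### Basic identities

We first compute for smooth solutions. Put

$$E_\varepsilon=E^\rho+\int\big(\tfrac12n|v|^2+h(n)\big),\qquad D_0=\int\big(\eta n|\mathbb Dv|^2+\kappa n|v-u|^2+\mathbb S(u):\nabla u+\varepsilon n|v|^4\big).$$

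Since $\int G\log(n/n_c)\le0$, testing the momentum equations with $v$ and $u$ gives

$$E_\varepsilon'+D_0\le0.\tag{4.2}$$

Multiplying the equation for $n$ by $B'(n)$ and using $|B-nB'|\le2\sqrt n|\beta|$ gives

$$\frac d{dt}\int B(n)+\frac12\|\beta(n)\|_2^2\le2\int n|\operatorname{div}v|^2.\tag{4.3}$$

Let $z=\nabla\log n$ and $\mathcal I=\int n|\nabla z|^2$. We have $\int n|z|^4=-\int n\operatorname{div}(|z|^2z)$ and $\Delta n=n(\operatorname{div}z+|z|^2)$. Hence

$$\int n|z|^4+\int\frac{|\Delta n|^2}n\le C\mathcal I.\tag{4.4}$$

Integration by parts gives $\int\Delta n\,(\operatorname{div}z+\frac12|z|^2)=\mathcal I$. Also $\sqrt n(\operatorname{div}z+\frac12|z|^2)=2\Delta\sqrt n$. Since $\beta$ is nondecreasing,

$$\int G\big(\operatorname{div}z+\tfrac12|z|^2\big)\ge\varepsilon\mathcal I.\tag{4.5}$$

Write $D_t=\partial_t+v\cdot\nabla$. The equation for $n$ implies, for any vector field $y$,

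$$nD_tz_i=-\partial_k(n\partial_iv_k)+n\partial_i(G/n),\qquad \frac d{dt}\int\tfrac12n|y|^2=\int nD_ty\cdot y+\tfrac12\int G|y|^2.\tag{4.6}$$

Taking $y=z$, we get

$$\frac d{dt}\int\tfrac12n|z|^2+\varepsilon\mathcal I\le\int n\mathbb Dv:\nabla z\le\frac\varepsilon2\mathcal I+\frac1{2\varepsilon}\int n|\mathbb Dv|^2.\tag{4.7}$$

### Existence at fixed ε

Let $V=L^2(0,T;H^1)\cap L^4(Q_T)$.

**Lemma 8.** *The coupled approximate system has a global solution such that, for every $T$,*

$$\varepsilon<n<2/\varepsilon\ \text{a.e.},\qquad\partial_tn,\ \nabla^2n,\ \beta(n)\in L^2(Q_T),\qquad v,z\in V.$$

*Inequality (4.2) holds in $\mathcal D'(0,\infty)$, and $E_\varepsilon(t)\le E_\varepsilon(0)$ a.e.*

*Proof.* We use the first two levels of the classical scheme of [FNP]; see also [NS, Chapter 7] and, for the torus, [HPZ, Appendix A]. Add $\varepsilon'\Delta\rho$ and $-\varepsilon'\nabla\rho\cdot\nabla u$ to the right sides of the equations for $\rho$ and $\rho u$. Take $u$ and $v$ to be trigonometric polynomials of degree at most $N$, and apply the corresponding projection $\pi_N$ to both momentum equations. Then let $N\to\infty$, followed by $\varepsilon'\to0$.

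The classical fact we use is the following. Suppose the energy and dissipation of this scheme are bounded, and the forces converge weakly in $L^2_{t,x}$. Then both limits exist along subsequences, $u$ converges weakly in $L^2_tH^1$, $E^\rho$ converges in $\mathcal D'$, and the final limit is an $\varepsilon$-flow. In the pressure and flux identities of that proof, the force is paired only with $\mathcal R\rho$, which converges strongly. It remains to treat $n$, $v$ and $f$.

For a given Galerkin velocity $v$, the equation for $n$ is semilinear parabolic. Constants close enough to $\varepsilon$ and $2/\varepsilon$ are sub- and supersolutions, because $\beta$ blows up there. The usual fixed point argument gives a local Galerkin solution, and (4.2) makes it global.

The relations (4.3)–(4.7) use only the equation for $n$, so they hold at this level. Together with (4.2), (3.4) and Korn's inequality, they give all the bounds in the lemma and an $L^2$ bound for $f$. These bounds are uniform in $N$ and $\varepsilon'$.

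In either limit, the Aubin–Lions lemma gives strong convergence of $n$ in $L^2_tH^1$. By Fatou's lemma the limit lies in $(\varepsilon,2/\varepsilon)$ a.e., and $\beta(n)$ and $G$ converge weakly in $L^2$ to the expected limits.

Next, $\partial_t\pi_N(nv)$ is bounded in $L^{4/3}_tH^{-3}$, so $\pi_N(nv)$ converges strongly in $L^2_tH^{-1}$. (In the second limit, omit $\pi_N$.) Hence $\int_{Q_T}n|v|^2$ converges to its value for the limit fields, and $v$ converges strongly in $L^\sigma(Q_T)$ for $\sigma<4$. This identifies $f$ and every term of (4.1). The energy inequalities follow by lower semicontinuity. ∎

For these solutions, multiplication by $n^{\pm1}$ is bounded on $V$. The equations give $\partial_tv,\partial_tz\in V'=L^2_tH^{-1}+L^{4/3}_{t,x}$. Thus $v,z\in C_tL^2$, elements of $V$ are admissible test functions, and the chain rule holds by mollification. In particular, (4.3)–(4.6) remain valid, with $y$ any linear combination of $v$ and $z$. Integrations by parts involving $\beta$ or $B'$ are justified by truncating these monotone functions.

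### A uniform Lyapunov functional

**Lemma 9.** *There is a functional*

$$L\simeq E_\varepsilon+\|\nabla\sqrt n\|_2^2+\int B(n)$$

*with $L'+cD\le0$ in $\mathcal D'(0,\infty)$ and $L(t)\le L(0)$ a.e., where*

$$D=D_0+\int n(|\nabla v|^2+|z|^2)+\varepsilon\mathcal I+\|\beta(n)\|_2^2.$$

*All constants are independent of $\varepsilon$.*

*Proof.* Let $\mathcal B=\frac12\int n(|v+\eta z|^2-|v|^2)$, and let $\mathbb Av$ be the antisymmetric gradient. Apply (4.6) to $y=v+\eta z$ and to $y=v$, subtract, and use (4.5). This gives

$$
\begin{aligned}
\mathcal B'+\eta\int n(|\mathbb Av|^2+|z|^2)+\eta^2\varepsilon\mathcal I
\le{}&\eta\int n|\mathbb Dv|^2-\eta\int(f+\varepsilon n|v|^2v)\cdot z\\
&-\eta\int G\big(\operatorname{div}v+\tfrac12z\cdot v\big).
\end{aligned}
$$

By Hölder's inequality and (4.4),

$$\int|f||z|\le CD_0^{1/2}\|\sqrt nz\|_2,\qquad\varepsilon\int n|v|^3|z|\le CD_0^{3/4}(\varepsilon\mathcal I)^{1/4},$$

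$$\varepsilon\int|\Delta n|\big(|\operatorname{div}v|+|z||v|\big)\le CD_0^{1/2}(\varepsilon\mathcal I)^{1/2}+CD_0^{1/4}(\varepsilon\mathcal I)^{3/4}.$$

Since $\sqrt n\beta z=\nabla B(n)$, the barrier term equals

$$\eta\int\big(\sqrt n\beta-\tfrac12B\big)\operatorname{div}v\le C\|\beta\|_2D_0^{1/2}.$$

Use Young's inequality and add (4.3). We obtain

$$\frac d{dt}\Big(\mathcal B+\int B\Big)+cD\le CD_0.$$

Take $L=E_\varepsilon+\theta(\mathcal B+\int B)$ with a small fixed $\theta\in(0,\frac12]$. ∎

## 5. Proof of Theorem 1: existence

Restore the index $j$. By Lemma 9, $L_j$ and $\int_0^\infty D_j$ are uniformly bounded. Hence $\sqrt{n_j}$ is bounded in $L^\infty_tH^1$, $n_j$ is bounded in $L^\infty_tL^3$, and

$$\|f_j\|_{3/2}^2\le C\|n_j\|_3\int n_j|v_j-u_j|^2\le CD_j.\tag{5.1}$$

At each time, the mass of $n_j$ on the set $\{n_j\notin[2\varepsilon_j,1/\varepsilon_j]\}$ is at most $C\varepsilon_j$. Cauchy–Schwarz and (4.4) therefore give

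$$\|G_j\|_{L^1(Q_T)}+\|B(n_j)\|_{L^1(Q_T)}\le C_T\sqrt{\varepsilon_j}.\tag{5.2}$$

The sequences $n_j$ and $n_jv_j$ are bounded in $L^2_tW^{1,1}$. Their time derivatives are bounded in $L^1_tH^{-3}$; here we write $G_jv_j=(G_j/\sqrt{n_j})\sqrt{n_j}v_j$. By the Aubin–Lions–Simon lemma, both converge along a subsequence, a.e. and in $L^1(Q_T)$ for every $T$.

Call the first limit $n$. By Fatou's lemma the second vanishes a.e. on $\{n=0\}$, so we can write it as $nv$. Then $v_j\to v$ a.e. on $\{n>0\}$. Consequently,

$$\sqrt{n_j}\,\Psi(v_j)\to\sqrt n\,\Psi(v)\quad\text{in }L^2(Q_T)\quad\text{for every bounded continuous }\Psi.\tag{5.3}$$

We may also assume that $u_j\rightharpoonup u$ in $L^2_tH^1$ and $\sqrt{n_j}\nabla v_j\rightharpoonup\mathsf T$ in $L^2$. Then $f_j\rightharpoonup\kappa n(v-u)$ in $L^2_tL^{3/2}$. Proposition 7 gives the last two equations of (1.1), and (5.2) gives the first.

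For the second equation we renormalize in velocity, as in [LV]. For $\Phi\in C_c^\infty(\mathbb R^3)$, the approximate solutions satisfy

$$
\begin{aligned}
\partial_t(n\Phi(v))+\operatorname{div}(nv\Phi(v))
={}&\eta\,\partial_k\big(n\,\partial_i\Phi(v)(\mathbb Dv)_{ik}\big)\\
&-\nabla\Phi(v)\cdot(\nabla n+f)+R_1+R_2,
\end{aligned}\tag{5.4}
$$

$$\partial_k(n\Phi(v))=\sqrt n\,\partial_i\Phi(v)\,\sqrt n\,\partial_kv_i+2\sqrt n\,\Phi(v)\,\partial_k\sqrt n.\tag{5.5}$$

The remainders are

$$R_1=-\eta n\,\partial_{il}\Phi(v)\,\partial_kv_l\,(\mathbb Dv)_{ik},\qquad R_2=G\big(\Phi(v)-\tfrac12v\cdot\nabla\Phi(v)\big)-\varepsilon n|v|^2v\cdot\nabla\Phi(v).$$

We have $\|R_1\|_{L^1}\le C\|\nabla^2\Phi\|_\infty$, and $R_2\to0$ in $L^1(Q_T)$ by (5.2).

In weak form, every other term is a factor of type (5.3) times a sequence that converges weakly in $L^2$. The weak limits are the expected ones on $\{n>0\}$, and the strong limits vanish elsewhere. The initial terms $n_{0j}\Phi(v_{0j})$ converge in $L^1$.

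Thus (5.4) and (5.5) hold for the limit, with $\mathsf T$ in place of $\sqrt n\nabla v$. The sum $R_1+R_2$ is replaced by a measure of mass at most $C\|\nabla^2\Phi\|_\infty$.

Now take $\Phi(v)=v_i\zeta(v/R)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. Then $|\Phi|\le C|v|$, $|\nabla\Phi|\le C$ and $|\nabla^2\Phi|\le C/R$. Let $R\to\infty$. Dominated convergence gives the second equation of (1.1) with its initial value, and property 2 of the definition.

The energy inequality follows from (4.2) by lower semicontinuity, since $E_{\varepsilon_j}(0)\to E(0)$. ∎

## 6. Exponential decay

**Completion of the proof of Theorem 1.** Take the nonincreasing right-continuous representative of $L_j$, and put $L_*(t)=\limsup_jL_j(t)$. Then

$$L_*(0)\le C\mathcal E(0),\qquad\int_t^\infty D_j\le CL_j(t).$$

Fix $t\ge0$ and an integer $T\ge1$, and let $J=(t,t+T)$. By (5.1), condition (3.3) holds on $J$ with $\Lambda=CL_j(t)$. Below, $C$ is independent of $j,t,T$, and $o(1)$ refers to $j\to\infty$ with $J$ fixed. We omit $j$ from the fields and estimate each part of $\int_JL_j$.

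*Kinetic energy.* Let $\mathsf p=\int(nv+\rho u)$. The limit solution conserves total momentum, which is zero. Hence $\mathsf p\to0$ in $L^1(J)$, and also in $L^2(J)$ because $\mathsf p$ is bounded. Write

$$\int(n|v|^2+\rho|u|^2)=\int\rho u\cdot(u-\langle u\rangle)+\int nv\cdot(v-\langle u\rangle)+\langle u\rangle\cdot\mathsf p.$$

Proposition 6 controls the first term. By (3.4), the integral of the last term over $J$ is $o(1)$. For the middle term, the drag gives

$$\int n|v-\langle u\rangle|^2\le2\int n|v-u|^2+C\|n\|_{3/2}\|\nabla u\|_2^2\le CD_j.$$

By Cauchy–Schwarz,

$$\int_J\int(n|v|^2+\rho|u|^2)\le C\sqrt T\,L_j(t)+o(1).$$

*The remaining terms.* Proposition 6 bounds $\int_J\int H_{\varepsilon_j}(\rho|\rho_c)$ by $C\sqrt T L_j(t)$. We have $\|\nabla\sqrt n\|_2^2\le D_j$, and $\int_J\int B(n)=o(1)$ by (5.2). Finally, $h(n)\le(n-n_c)^2/n_c$, so the Sobolev–Poincaré inequality and (5.2) give

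$$\int h(n)\le C\|\nabla n\|_{3/2}^2+C|\langle n\rangle-n_c|^2\le CD_j+o(1).$$

Adding these estimates and using monotonicity, we obtain

$$T\,L_j(t+T)\le\int_JL_j\le C\sqrt T\,L_j(t)+o(1).$$

Therefore $L_*(t+T)\le CT^{-1/2}L_*(t)$. Fix $T\ge4C^2$. Then $L_*(kT)\le2^{-k}L_*(0)$ for every integer $k\ge0$. By lower semicontinuity, $\mathcal E(t)\le CL_*(kT)$ for a.e. $t>kT$. This proves the decay of $\mathcal E$.

The convergence of the densities follows from (3.1) and the Sobolev–Poincaré inequality. ∎

**Proof of Theorem 2.** Again assume $u_c=0$. Apply Proposition 7 to the classical $\delta$-flows with $f=0$ and the data of Section 4. Their energies converge in $\mathcal D'(0,\infty)$, so the limit satisfies the differential energy inequality as well as the integrated one.

Now let $(\rho,u)$ be any weak solution satisfying the differential inequality, and take the nonincreasing representative of $E$. Then (3.3) holds on $(t,t+T)$ with $\Lambda=CE(t)$. Since $\int\rho u=0$, Proposition 6 gives

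$$T\,E(t+T)\le\int_t^{t+T}E\le C\sqrt T\,E(t).$$

Choose $T\ge4C^2$ and iterate. ∎
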